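\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bom}{\mathcal B_\Omega}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{Landau's density conditions in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the necessary density conditions for sampling and interpolation on $\T^m$ when the spectrum and the dimension grow together, a problem posed by Gr\"ochenig, Kutyniok, and Seip. For arbitrary spectra we characterize the scales on which Landau's sampling condition holds uniformly. For the usual spaces of polynomials we compute the optimal scale in every symmetric norm. It is governed by a non-quasianalyticity condition, and in the maximum norm it is $\log m$ times the Nyquist spacing, although the reproducing kernel spreads over $m$ such spacings. For every convex spectrum in $\R^m$ we obtain Landau's conditions within a factor $\log m$ of the Nyquist scale.
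\end{abstract}
\maketitle

\section{Introduction}

Landau's theorem \cite{La} says that a set of sampling has at least, and a set of interpolation at most, the Nyquist density. Gr\"ochenig, Kutyniok, and Seip \cite{GKS} carried it over to locally compact abelian (LCA) groups by writing it as a comparison principle, in which an arbitrary test set is enlarged by a fixed compact set. Ortega-Cerd\`a and Saludes \cite{OSa} proved a version for polynomials of growing degree on $\T$. The paper \cite{GKS} ends by asking for the density conditions on $\T^m$ when $m$ grows as well. In that setting the size of the enlargement is the heart of the matter, and our aim is to find it.

Consider first the canonical case, the spectrum $\{0,\dots,n-1\}^m$ and the lattice $\Gamma$ of mesh $1/n$ in $\T^m=\R^m/\Z^m$. Let $\kappa$ bound the condition number. Our results give the following, with $C$ depending only on $\kappa$ and $\epsilon$.
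\emph{\begin{itemize}
\item[(S)] If $\Lambda$ is a set of sampling, then all but a fraction $\epsilon$ of $\Gamma$ can be mapped injectively into $\Lambda$ so that no coordinate moves by more than $C\log(em)/n$.
\item[(I)] If $\Lambda$ is a set of interpolation, the same holds with $\Gamma$ and $\Lambda$ interchanged.
\end{itemize}}
The logarithm is needed in both statements. It disappears if the displacements of the coordinates are measured by their $p$-th mean with $p<\infty$. Both facts are instances of one law, valid for a large class of spectra. If the $k$-th largest displacement is allowed to be $a_k/n$, then the sampling condition holds uniformly in the dimension when
\[
\sum_{k=1}^m\frac1{k\,a_k}
\]
stays bounded, and in no symmetric norm can one do better.

The known proofs of Landau's theorem do not reach these scales. The comparison method of Ramanathan and Steger \cite{RS}, used in \cite{GKS}, and the trace arguments of \cite{NO,FGHKR} need a ball that carries most of the mass of the reproducing kernel or of the dual frame. In the canonical case with $n$ large, the kernel requires a cube of side $m/n$. A cube of side $C\log m/n$ carries a fraction of its mass that tends to zero.

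Our plan is therefore to argue in two steps. One well localized function gives the density condition up to a constant factor. If the test set grows quickly under enlargement, the growth absorbs this factor. If it grows slowly, one of its enlargements is almost invariant, and there a trace estimate gives the exact constant. The heavy tails of the kernel are controlled by the exponential integrability of conjugate functions. To prove sharpness we show that polynomials in many variables obey a logarithmic integral inequality on a set that carries most of their mass.

The trace estimate goes back to Landau, and its present form owes much to \cite{NO,FGHKR}. The link between Landau's theorem and exponential integrability was found in one variable in \cite{OSe}. Our examples rest on the solution of the Kadison--Singer problem \cite{MSS}, applied by repeated halving as in \cite{NOU}. Sets near the critical density on a fixed group are constructed in \cite{BV1,BV2}. We know of no earlier result on the problem in growing dimension.

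\section{The density theorems}\label{sec:thms}

Let $G$ be an LCA group, written additively, whose topology is given by an invariant metric $|x-y|$ with compact balls. For $L\subseteq G$ put $L_R=\{x:\dist(x,L)\le R\}$. The Haar measure $\mu$ has mass one if $G$ is compact, and $\widehat G$ carries the Plancherel measure. Let $\Omega\subseteq\widehat G$ be relatively compact, of measure $N>0$, and let $\bom$ be the space of functions in $L^2(G)$ with spectrum in $\Omega$. The number $N$ is the Nyquist density. For compact $G$ it equals $\card\Omega$.

Let $k_x$ be the unit vector with $f(x)=\sqrt N\langle f,k_x\rangle$ for $f\in\bom$. A sequence $\Lambda$, in which repetitions are allowed, is \emph{$\kappa$-sampling} if $\{k_\lambda\}$ is a frame for $\bom$ with bounds $A\le B\le\kappa A$. It is \emph{$\kappa$-interpolating} if $\{k_\lambda\}$ is a Riesz sequence with such bounds. Given $\kappa\ge1$ and $0<\epsilon<1$, \emph{Landau's conditions at radius $R$} are the following statements about all compact sets $L$.
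\begin{itemize}
\item[(S)] If $\Lambda$ is $\kappa$-sampling, then $(1-\epsilon)N\mu(L)\le\card(\Lambda\cap L_R)$.
\item[(I)] If $\Lambda$ is $\kappa$-interpolating, then $(1-\epsilon)\card(\Lambda\cap L)\le N\mu(L_R)$.
\end{itemize}

We begin with $G=\T^m$. Let $n_1,\dots,n_m$ be positive integers and $\beta\ge1$. A finite set $\Omega\subset\Z^m$ is \emph{$\beta$-regular with degrees $n_i$} if, after a translation,
\begin{equation}\label{reg}
\begin{gathered}
\prod_{i}\{0,\dots,n_i-1\}\ \subseteq\ \Omega\ \subseteq\ \Big\{\xi:\ \xi_i\ge0,\ \sum_i\frac{\xi_i}{n_i}\le\beta m\Big\},\\
\card\big(\Omega\setminus(\Omega+e_i)\big)\le\beta N/n_i\qquad(1\le i\le m).
\end{gathered}
\end{equation}
Boxes are $1$-regular. So is the spectrum of the polynomials of total degree at most $d$, with $n_i=\lfloor d/m\rfloor+1$. The lattice points of any sufficiently large convex lower set form a $3$-regular spectrum (see Section~\ref{sec:fin}).

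Let $\|\cdot\|$ be a \emph{symmetric} norm on $\R^m$, that is, one invariant under permutations and changes of sign. We measure distance on $\T^m$ by
\[
|x|=\|(t_1,\dots,t_m)\|,\qquad t_i=n_i\dist(x_i,\Z).
\]
Call $a\in\R^m$ \emph{admissible} if
\[
a_1\ge\dots\ge a_m\ge1\qquad\text{and}\qquad\sum_{k=1}^m\frac1{k\,a_k}\le1,
\]
and let $r$ be the least norm of an admissible vector.

\begin{tm}\label{tm:main}
Let $\Omega\subset\Z^m$ be $\beta$-regular, and let $\|\cdot\|$ be a symmetric norm.
\begin{itemize}
\item[(a)] Conditions {\rm(S)} and {\rm(I)} hold at radius $C(\kappa,\epsilon,\beta)\,r$.
\item[(b)] If all $n_i\ge\log(em)$, then some $32$-sampling sequence has no point in the ball $|x|<c(\beta)\,r$, where $c(\beta)>0$. Thus {\rm(S)} fails at every smaller radius, for all $\epsilon$ and all $\kappa\ge32$.
\end{itemize}
\end{tm}

An admissible vector satisfies $1\ge a_k^{-1}\sum_{j\ge k}1/j$, whence
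\begin{equation}\label{alog}
a_k\ge\log(m/k).
\end{equation}
The vectors $a_k=2s(m/k)^{1/(2s)}$, $s\ge1$, and $a_k=\log(em)$ are admissible. It follows that
\[
r\asymp\min\{s,\log(em)\}\quad\text{for}\quad\|t\|=\Big(\frac1m\sum_i|t_i|^s\Big)^{1/s},\quad1\le s\le\infty .
\]
The statements in the introduction follow by testing (S) on unions of lattice cells and (I) on subsets of $\Lambda$, and applying the defect form of Hall's marriage theorem.

We turn to arbitrary spectra. A positive measure $\nu$ is a \emph{Carleson measure} if $\int|f|^2d\nu\le\|f\|_2^2$ for all $f\in\bom$. Thus $\mu$ is one, and the class is invariant under translation. A \emph{state} is a function $q=\sum|f_j|^2$, with finitely many $f_j\in\bom$, such that $\int q\,d\mu=1$. The even probability density $p(x-y)=N|\langle k_x,k_y\rangle|^2$ defines the \emph{leakage}
\[
\ell(E)=\int_E\int_{G\setminus E}p(x-y)\,d\mu(x)\,d\mu(y).
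\]
For $\delta>0$ and $R\ge1$ consider two conditions, both of which persist when $R$ is increased.
\begin{itemize}
\item[(H)] There is a state $q$ with $\int_{|x|\ge R}q\,d\nu\le\delta$ for every Carleson measure $\nu$.
\item[(F)] If $L$ is compact and $\mu(L_R)\le(1+1/R)\mu(L)$, then $\ell(L)\le\delta\mu(L)$.
\end{itemize}
We say that one of (S), (I), (H), (F) holds \emph{uniformly} in a family of triples $(G,|\cdot|,\Omega)$ if, for each choice of $\kappa,\epsilon$ or of $\delta$, one radius $R$ serves the whole family.

\begin{tm}\label{tm:general}
For any family of compact abelian metric groups and spectra, {\rm(S)} holds uniformly if and only if {\rm(H)} and {\rm(F)} hold uniformly. In this case {\rm(I)} also holds uniformly. Conversely, uniform {\rm(I)} implies uniform {\rm(F)}.
\end{tm}

Our last theorem is invariant under linear maps and covers all convex spectra.

\begin{tm}\label{tm:convex}
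Let $\Omega\subset\R^m$ be a convex body with $0$ in its interior, and let $|x|=\max\{x\cdot\xi:\xi\in\Omega\cap(-\Omega)\}$. Then {\rm(S)} and {\rm(I)} hold on $\R^m$ at radius $C(\kappa,\epsilon)\,m\log(em)$.
\end{tm}

If $\Omega=-\Omega$, then (I) for a single point and Santal\'o's inequality force $R\ge c(\epsilon)m$. So at most the logarithm can be saved.

Section~\ref{sec:carl} contains two lemmas on discretization, and Section~\ref{sec:comp} the comparison principle. Theorem~\ref{tm:general} is proved in Section~\ref{sec:general} and Theorem~\ref{tm:main} in Sections~\ref{sec:upper} and~\ref{sec:holes}. We then treat Beurling densities and convex spectra. Unless a dependence is shown, $c$ and $C$ denote positive absolute constants.

\section{Carleson measures and their discretization}\label{sec:carl}

For a measure $\nu$ define $T_\nu$ on $\bom$ by $\langle T_\nu f,f\rangle=\int|f|^2d\nu$. Then $T_\mu=I$ and
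\begin{equation}\label{traces}
\tr T_\nu=N\nu(G),\qquad\tr(T_\nu T_{\nu'})=N\iint p(x-y)\,d\nu(x)\,d\nu'(y).
\end{equation}
We write $T_w$ for $T_{w\mu}$ and $T_E$ for $T_{\chi_E\mu}$. A sequence $\Lambda$ corresponds to the measure $\nu_\Lambda=N^{-1}\sum\delta_\lambda$, whose operator is the frame operator $T_\Lambda=\sum k_\lambda\otimes k_\lambda$.

\begin{lemma}\label{disc}
Let $G$ be compact, and let $\nu$ be a Carleson measure carried by a Borel set $E$. Let $g$ be a bounded real Borel function, $b<N\int g\,d\nu$, and $D\ge256$ a power of two. Then there is a finite sequence $\Lambda$ in $E$ with
\[
\|D^{-1}T_\Lambda-T_\nu\|\le15D^{-1/2},\qquad D^{-1}\sum_{\lambda\in\Lambda}g(\lambda)\ge b .
\]
In particular, if $T_\nu\ge\delta I$, then $E$ contains a $(2/\delta)$-sampling sequence.
\end{lemma}

\begin{proof}
We use the following consequence of the theorem of Kyng, Luh, and Song \cite{KLS}, which refines \cite{MSS}: for unit vectors $u_i$ there are signs such that $\|\sum\pm u_i\otimes u_i\|\le4\|\sum u_i\otimes u_i\|^{1/2}$.

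By the law of large numbers, for large $s$ there is a sequence $\Lambda_s$ in $E$ with $\|2^{-s}T_{\Lambda_s}-T_\nu\|\le D^{-1/2}$ and $2^{-s}\sum g(\lambda)\ge b$. Given $\Lambda_j$ with $\|T_{\Lambda_j}\|\le2^{j+1}$, split it according to the signs, and let $\Lambda_{j-1}$ be the part on which the sum of $g$ is larger. Then
\[
\|2^{1-j}T_{\Lambda_{j-1}}-2^{-j}T_{\Lambda_j}\|\le2^{(5-j)/2}.
\]
The sum of these errors over $2^j>D$ is less than $14D^{-1/2}$. Since $15D^{-1/2}\le1$, the norm hypothesis persists until we stop at $2^j=D$. The last assertion follows by taking $D$ large.
\end{proof}

The next lemma is a variant of results on large invertible submatrices; compare \cite{Ve}.

\begin{lemma}\label{select}
For $0<\eta<1$ there is $c(\eta)>0$ with the following property. Every $M\times M$ matrix $0\le Q\le I$ has a principal submatrix $Q_J\ge c(\eta)I$ such that $\card J+\eta M$ is at least the number of eigenvalues of $Q$ in $[\eta,1]$.
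\end{lemma}

\begin{proof}
Write $Q=U^*U$ and start with $J=\emptyset$. Let $V$ be obtained by projecting the columns of $U$ onto the orthogonal complement of those indexed by $J$. By the restricted invertibility theorem \cite{SS}, a nonzero matrix $V$ with $M$ columns has $\lfloor\|V\|_{HS}^2/(4\|V\|^2)\rfloor$ columns with lower Riesz bound $\|V\|_{HS}^2/(4M)$. If this integer is zero, take the longest column instead.

As long as $\|V\|_{HS}^2>\eta^2M$, we thus find at least $\eta^2M/8$ columns with lower bound $\eta^2/4$, and we add their indices to $J$. The enlarged system is block triangular and has norm at most one. Its lower Riesz bound therefore depends only on the previous bound and on $\eta$. The process ends after at most $8/\eta^2$ steps. At that point $U$ is within Hilbert--Schmidt distance $\eta\sqrt M$ of a matrix of rank $\card J$, which gives the eigenvalue count.
\end{proof}

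\section{A comparison principle}\label{sec:comp}

Here $G$ need not be compact.

\begin{prop}\label{comp}
Suppose that {\rm(H)} and {\rm(F)} hold with $\delta=\epsilon/(4\kappa^2)$ and radius $R$. Let $M$ be an integer with $(1+1/R)^M\ge2\kappa$. Then {\rm(S)} and {\rm(I)} hold at radius $(M+1)R$.
\end{prop}

\begin{proof}
Let $q$ be the state in (H). For a measure $\nu$ put $\nu^q(y)=\int q(x-y)\,d\nu(x)$. For a compact set $E$ put $W=T_w$, where $w(x)=\int_Eq(x-y)\,d\mu(y)$. Then $0\le W\le I$ and $\tr W=N\mu(E)$, and \eqref{traces} gives
\begin{equation}\label{tw}
\begin{aligned}
\tr(WT_\nu)&=N\int_Ep*\nu^q\,d\mu,\\
\tr((I-W)T_\nu)&=N\int_{G\setminus E}p*\nu^q\,d\mu .
\end{aligned}
\end{equation}
Given $L$, set $L^0=L$ and $L^{i+1}=(L^i)_R$, so that $L^i\subseteq L_{iR}$. By (F), for each $i$,
\begin{equation}\label{alt}
\ell(L^i)\le\delta\mu(L^i)\qquad\text{or}\qquad\mu(L^{i+1})\ge(1+1/R)\mu(L^i).
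\end{equation}

\emph{Sampling.} Let $\Lambda$ have frame bounds $A\le B\le\kappa A$. The $k_\lambda$ are unit vectors, so $B\ge1$ and $A\ge1/\kappa$. Let $n=\card(\Lambda\cap E_R)$, and let $\nu$ be the part of $\nu_\Lambda$ outside $E_R$. Since $\nu/B$ is a Carleson measure, $\nu^q\le B$ everywhere and $\nu^q\le B\delta$ on $E$. Integrating $\nu_\Lambda^q\ge A$ over $E$, we get $A\mu(E)\le n/N+B\delta\mu(E)$. Hence
\begin{equation}\label{Scoarse}
n\ge N\mu(E)/(2\kappa).
\end{equation}
Next, $\langle T_\nu f,f\rangle\ge A\|f\|_2^2$ if $f$ vanishes on $\Lambda\cap E_R$. So the spectral projection $\Pi$ of $T_\nu$ for $[0,A)$ has rank at most $n$, and $I\le\Pi+A^{-1}T_\nu$. Taking the trace against $W$ and using \eqref{tw}, we obtain
\begin{equation}\label{Sfine}
N\mu(E)\le n+\kappa N\big(\ell(E)+\delta\mu(E)\big).
\end{equation}
If the first alternative in \eqref{alt} occurs for some $i<M$, then (S) follows from \eqref{Sfine} with $E=L^i$. Otherwise $\mu(L^M)\ge2\kappa\mu(L)$, and (S) follows from \eqref{Scoarse} with $E=L^M$.

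\emph{Interpolation.} Now let $n=\card(\Lambda\cap L)$ and $\nu=\nu_{\Lambda\cap L}$. The Riesz bounds lie in $[1/\kappa,\kappa]$, so $\kappa^{-1}\Pi\le T_\nu\le\kappa I$ for a projection $\Pi$ of rank $n$. Let $E\supseteq L_R$. We have $\nu^q\le\kappa$ and $\int\nu^q\,d\mu=n/N$. Condition (H) for the Carleson measure $\mu$ gives $\int_{G\setminus E}\nu^q\,d\mu\le\delta n/N$. Therefore
\begin{equation}\label{Icoarse}
n\le2\kappa N\mu(E).
\end{equation}
Also $n=\tr\Pi\le\tr W+\kappa\tr((I-W)T_\nu)$, so by \eqref{tw}
\begin{equation}\label{Ifine}
n\le N\mu(E)+\kappa^2N\ell(E)+\kappa\delta n .
\end{equation}
If the first alternative in \eqref{alt} occurs for some $1\le i\le M$, then (I) follows from \eqref{Ifine} with $E=L^i$. Otherwise $\mu(L^{M+1})\ge2\kappa\mu(L^1)$, and (I) follows from \eqref{Icoarse} with $E=L^1$.
\end{proof}

To verify (F) we shall use the quadratic form
\[
\cE(\phi)=\int_{\widehat G}|\widehat\phi(\theta)|^2\big(1-\widehat p(\theta)\big)\,d\theta,\qquad1-\widehat p(\theta)=\frac{\mu_{\widehat G}(\Omega\setminus(\Omega+\theta))}N .
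\]
It satisfies $0\le\cE(\phi)\le\|\phi\|_2^2$ and $\cE(\chi_L)=\ell(L)$. Thus
\begin{equation}\label{cut}
\ell(L)^{1/2}\le\cE(\phi)^{1/2}+\mu(L_R\setminus L)^{1/2}\quad\text{for}\quad\phi=\Big(1-\frac{\dist(\cdot,L)}R\Big)_+ .
\end{equation}
Consequently, if these functions $\phi$ always satisfy
\begin{equation}\label{energy}
\cE(\phi)\le b\,\mu(L_R)/R,
\end{equation}
then (F) holds with a radius depending only on $b$ and $\delta$.

\section{Proof of Theorem~\ref{tm:general}}\label{sec:general}

We first show that Landau's inequalities can be violated on any set with substantial leakage.

\begin{prop}\label{leak}
Let $G$ be compact and $\ell(E)\ge\epsilon\mu(E)>0$. Then, for some $\kappa=\kappa(\epsilon)$, there is a $\kappa$-sampling sequence with at most $(1-\epsilon/4)N\mu(E)$ points in $E$, and a $\kappa$-interpolating sequence with at least $(1+\epsilon/4)N\mu(E)$ points in $E$.
\end{prop}

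\begin{proof}
Put $n=N\mu(E)$. By \eqref{traces}, $\tr T_E^2=n-N\ell(E)\le(1-\epsilon)n$. We take $D$ large in terms of $\epsilon$.

Lemma~\ref{disc}, applied to the restrictions of $\mu$ to $E$ and to $G\setminus E$, gives sequences $\Lambda_1$ and $\Lambda_2$. With $g=-1$ we can arrange that $M=\card\Lambda_1\le2Dn$. The operator $T=T_{\Lambda_1}+T_{\Lambda_2}$ lies between $D/2$ and $2D$, and
\[
\|T^{-1/2}T_{\Lambda_1}T^{-1/2}-T_E\|\le CD^{-1/2}\le\epsilon/8 .
\]
The number of eigenvalues of $T_E$ above $1-\epsilon/4$ is at most $(1-\epsilon)n/(1-\epsilon/4)^2\le(1-\epsilon/2)n$. Let $Q\le I$ be the Gram matrix of the vectors $T^{-1/2}k_\lambda$, $\lambda\in\Lambda_1$. Then $I-Q$ has at least $M-(1-\epsilon/2)n$ eigenvalues in $[\epsilon/8,1]$.

Lemma~\ref{select} with $\eta=\epsilon/(8D)$ gives $J\subseteq\Lambda_1$ with $M-\card J\le(1-\epsilon/4)n$ and $Q_J\le(1-c(\eta))I$. The last inequality means that $T_J\le(1-c(\eta))T$. Deleting $J$ from $\Lambda_1\cup\Lambda_2$ leaves the required sampling sequence.

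For interpolation take $g(x)=2-\langle T_Ek_x,k_x\rangle\ge1$. Then $N\int_Eg\,d\mu=2n-\tr T_E^2\ge(1+\epsilon)n$. Lemma~\ref{disc} gives a sequence $\Lambda$ in $E$ with
\[
F:=D^{-1}\sum_{\lambda\in\Lambda}g(\lambda)\ge(1+\epsilon/2)n .
\]
Its length is $M\le DF$. The operator $S=T_\Lambda/D$ satisfies $S\le2I$ and
\[
\tr(2S-S^2)\ge\tr(2S-ST_E)-15D^{-1/2}\tr S\ge(1-15D^{-1/2})F .
\]
We have $2\sigma-\sigma^2\le\min(1,2\sigma)$, and $S$ has rank at most $M$. So $S$ has at least $(1-15D^{-1/2})F-4\eta M$ eigenvalues in $[2\eta,2]$. Apply Lemma~\ref{select} to the Gram matrix of $\{k_\lambda\}$ divided by $2D$. We get a $\kappa$-interpolating subsequence with at least $(1-15D^{-1/2}-5\eta D)F$ points. This is at least $(1+\epsilon/4)n$ when $D$ is large and $\eta D$ is small.
\end{proof}

By Proposition~\ref{comp}, only the necessity of (H) and (F) remains to be proved.

Suppose that (F) does not hold uniformly. Then there is $\delta>0$ such that, for arbitrarily large $R$, some member of the family has a set $L$ with $\mu(L_R)\le(1+1/R)\mu(L)$ and $\ell(L)>\delta\mu(L)$. For large $R$,
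\[
\ell(L_R)\ge\ell(L)-\mu(L_R\setminus L)\ge\tfrac12\delta\mu(L_R).
\]
Proposition~\ref{leak} with $E=L_R$ contradicts uniform (S), and with $E=L$ it contradicts uniform (I).

Suppose finally that (S) holds uniformly, and let $0<\delta<1$. Applying (S) to the unit ball, we find $R$ such that every $(2/\delta)$-sampling sequence meets $\{|x|<R\}$. By Lemma~\ref{disc}, the least eigenvalue of $T_\nu$ is below $\delta$ for every Carleson measure $\nu$ on $\{|x|\ge R\}$. These measures form a weak-$*$ compact convex set. The minimax theorem gives a positive operator $\varrho$ of trace one with $\tr(\varrho T_\nu)\le\delta$ for all of them. If $\varrho=\sum f_j\otimes f_j$, then $q=\sum|f_j|^2$ satisfies (H).\qed

\section{Proof of Theorem~\ref{tm:main}(a)}\label{sec:upper}

We scale the norm so that $r=1$ and fix an admissible $a$ with $\|a\|=1$. For $t\ge0$ put
\[
\Psi(t)=t\max\{m/k:\ a_k<t\},
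\]
with $\Psi(t)=0$ if there is no such $k$. This function is nondecreasing and vanishes on $[0,1]$. By \eqref{alog}, $\Psi(t)\le te^t$.

Let $v^*$ denote the decreasing rearrangement of $(|v_i|)$. For each $k$,
\[
\sum_{j\le k}v_j^*\le ka_k+\frac km\sum_i\Psi(|v_i|)\le\Big(1+\frac1m\sum_i\Psi(|v_i|)\Big)\sum_{j\le k}a_j .
\]
Symmetric norms respect weak majorization, so
\begin{equation}\label{norm}
\|v\|\le1+\frac1m\sum_i\Psi(|v_i|),\qquad v\in\R^m .
\end{equation}
We use this inequality to verify both hypotheses of Proposition~\ref{comp}.

\emph{Condition {\rm(H)}.} We use a product of Ingham's type \cite{In}. Let $b_s=a_{2^s}$ for $1\le2^s\le m$. For every $s$ but the last,
\[
\frac{\log2}{b_s}\le\sum_{2^s\le j<2^{s+1}}\frac1{ja_j},
\]
and therefore $\sum1/b_s<3$. With $\sinc t=\sin(\pi t)/(\pi t)$, define a probability density on $\R$ by
\[
u(t)=c_0\sinc^4(t)\prod_s\sinc^2(t/b_s).
\]
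Its spectrum lies in $(-5,5)$. Since $\sum b_s^{-2}<3$, the product is bounded below on $[-1/2,1/2]$, and so $c_0\le C$.

Suppose that $a_k<|t|$. At least $\log_2(m/k)-1$ indices $s$ satisfy $k\le2^s\le m$, and each contributes a factor at most $1/2$. The product is then at most $2k/m$. Hence
\[
\Psi(|t|)u(t)\le C|t|\sinc^4t\le C\sinc^2t .
\]

Let $q_i$ and $w_i$ be the $1$-periodizations of $\frac{n_i}5u(\frac{n_i}5x)$ and $\frac{n_i}5\sinc^2(\frac{n_i}5x)$. They are nonnegative trigonometric polynomials of mean one and degree less than $n_i$. Since $\Psi$ is nondecreasing, $\Psi(t_i/5)q_i(x_i)\le Cw_i(x_i)$. By the Fej\'er--Riesz theorem and the first inclusion in \eqref{reg}, $q(x)=\prod q_i(x_i)$ is a state. It remains a state if one factor $q_i$ is replaced by $w_i$. For any Carleson measure $\nu$, \eqref{norm} now gives
\[
\int|x|\,q\,d\nu\le5\int\Big(1+\frac1m\sum_i\Psi(t_i/5)\Big)q\,d\nu\le C .
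\]
Thus (H) holds with $R=C/\delta$.

\emph{Condition {\rm(F)}.} Let $\phi$ be as in \eqref{cut}, and let $V_i$ be its conjugate function in the variable $x_i$. By \eqref{reg} and the triangle inequality, $1-\widehat p(\theta)\le\beta\sum|\theta_i|/n_i$. Parseval's identity gives
\[
\cE(\phi)\le\frac\beta{2\pi}\Big|\int\sum_i\frac{V_i}{n_i}\,\partial_i\phi\,d\mu\Big|\le\frac\beta{2\pi R}\int_{L_R}\|(V_1,\dots,V_m)\|\,d\mu ,
\]
because $\phi$ vanishes off $L_R$ and has Lipschitz constant $1/R$ for our metric.

We now use Zygmund's argument \cite[Ch.~VII]{Zy} in the variable $x_i$. The function $\cos(\frac32(\phi+\mathrm iV_i))$ extends analytically to the disc, and its value at the centre is the cosine of a real number. So $\int\cos(\frac32\phi)\cosh(\frac32V_i)\,dx_i\le1$. Since $0\le\phi\le1$, it follows that
\[
\cos\tfrac32\int\big(\cosh(\tfrac32V_i)-1\big)\,d\mu\le\int\big(1-\cos(\tfrac32\phi)\big)\,d\mu\le\mu(L_R).
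\]
As $\Psi(t)\le C(\cosh(\frac32t)-1)$, we get $\int\Psi(|V_i|)\,d\mu\le C\mu(L_R)$. By \eqref{norm}, estimate \eqref{energy} holds with $b=C\beta$. This proves (F), and Proposition~\ref{comp} completes the proof.\qed

\section{Holes in sets of sampling}\label{sec:holes}

In this section we prove Theorem~\ref{tm:main}(b). Fix $f\in\bom$ of norm one. We regard $x$ as a random point with density $|f|^2$ and write $\E$ for the expectation. The mean degrees $d_i=\sum_\xi\xi_i|\widehat f(\xi)|^2$ satisfy $\frac1m\sum d_i/n_i\le\beta$, by \eqref{reg}.

\begin{lemma}\label{logint}
If all $n_i\ge\log(em)$, then
\[
\E\sum_{k=1}^m\frac1{k(1+t_k^*)}\le C\beta .
\]
\end{lemma}

\begin{proof}
We start in one variable. Let $g=\sum_{j\ge0}g_jz^j$ be a polynomial of norm one, and let $d=\sum j|g_j|^2$. Let $\varphi\ge1$ be a bounded nondecreasing function of $\dist(y,\Z)$, and let $P_n$ be the Poisson kernel for the radius $\rho=e^{-1/n}$. We claim that
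\begin{equation}\label{hardy}
\int_\T\varphi|g|^2\,dy\ge\exp\Big(\int_\T P_n\log\varphi\,dy-\frac{2d}n\Big).
\end{equation}
Let $O$ be the outer function with $|O|^2=\varphi$. The left side is at least the mean of $|Og|^2$ on the circle of radius $\rho$. On that circle $\log|O|^2=P_n*\log\varphi$. This convolution is smallest at $y=0$, since $P_n$ is symmetric decreasing and $\log\varphi$ is symmetric increasing. The mean of $|g|^2$ on the same circle is $\sum\rho^{2j}|g_j|^2\ge\rho^{2d}$. This proves \eqref{hardy}.

We apply it with weights that depend on the other coordinates. Put
\[
K_i(s)=1+\card\{j\ne i:\ t_j\ge s\},\qquad\varphi_i(s)=\big(m/K_i(s)\big)^{1/2}.
\]
The number $K_i(t_i)$ is at least the position of $t_i$ in the decreasing order. Hence, for every $x$,
\[
\frac1m\sum_i\varphi_i(t_i)\le\frac1m\sum_k(m/k)^{1/2}\le2 .
\]
Given the other coordinates, $x_i$ has a density $|g|^2$ of the kind just considered, and the expectation of the corresponding $d$ is $d_i$. Let $\pi_i$ be the distribution of $n_i\dist(y,\Z)$ under $P_{n_i}(y)\,dy$. By \eqref{hardy} and Jensen's inequality,
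\begin{equation}\label{jensen}
\frac1m\sum_i\E\int\log\varphi_i\,d\pi_i\le\log2+2\beta .
\end{equation}

If $s>t_k^*$, then $K_i(s)\le k$. Therefore
\[
\log\varphi_i(s)\ge\frac12\sum_{k<m,\ t_k^*<s}\log(1+1/k).
\]
The density of $\pi_i$ is at least $c(1+s)^{-2}$ on $[0,n_i/2]$. So, for every $x$,
\[
\int\log\varphi_i\,d\pi_i\ge c\sum_{k<m}\frac1k\Big(\frac1{1+t_k^*}-\frac2{n_i}\Big).
\]
Since $\sum_{k\le m}1/k\le n_i$, the lemma follows from \eqref{jensen}.
\end{proof}

We also need to know that the $t_i$ are not all small. Let $j_i=\lceil4\beta n_i\rceil$. By the Cauchy--Schwarz inequality,
\[
|\E\,e^{2\pi\mathrm ij_ix_i}|^2\le\sum_{\xi_i\ge j_i}|\widehat f(\xi)|^2\le d_i/j_i .
\]
Thus $Y=\frac1m\sum(1-\cos2\pi j_ix_i)$ has $\E Y\ge1/2$. As $Y\le2$, we have $Y\ge1/4$ with probability at least $1/8$. Moreover $Y\le10\pi\beta\cdot\frac1m\sum t_i$. Averaging over permutations shows that $|x|\ge\|\mathbf1\|\cdot\frac1m\sum t_i$, where $\mathbf1=(1,\dots,1)$.

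Combining this with Lemma~\ref{logint} and Markov's inequality, we find that with probability at least $1/16$ both
\[
\|\mathbf1\|\le40\pi\beta|x|\qquad\text{and}\qquad\sum_k\frac1{k(1+t_k^*)}\le C_1\beta
\]
hold, where $C_1\ge1$ is absolute. For such $x$ the vector $C_1\beta(\mathbf1+t^*)$ is admissible, and hence
\[
r\le C_1\beta(\|\mathbf1\|+|x|)\le C_2\beta^2|x| .
\]
Since $f$ was arbitrary, the set $E=\{|x|\ge r/(C_2\beta^2)\}$ satisfies $T_E\ge I/16$. By Lemma~\ref{disc} it contains a $32$-sampling sequence.\qed

\section{Beurling densities}

Classical densities count the points in cubes, with no enlargement. In growing dimension they have a threshold of their own.

\begin{cor}\label{beurling}
Let $\Omega=\{0,\dots,n-1\}^m$ with $n=n(m)$, and let $1\le h=h(m)\le n/2$. Let $Q$ range over the cubes of side $h/n$ in $\T^m$. Each of the following statements holds if and only if $h/(m\log m)\to\infty$.
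\begin{itemize}
\item[(S)] For every $\kappa$ and all $\kappa$-sampling sequences $\Lambda_m$,
\[
\liminf_{m\to\infty}\ \inf_Qh^{-m}\card(\Lambda_m\cap Q)\ge1 .
\]
\item[(I)] For every $\kappa$ and all $\kappa$-interpolating sequences $\Lambda_m$,
\[
\limsup_{m\to\infty}\ \sup_Qh^{-m}\card(\Lambda_m\cap Q)\le1 .
\]
\end{itemize}
\end{cor}

\begin{proof}
If $h/(m\log m)\to\infty$, then $(1\pm C\log m/h)^m\to1$ for every $C$. Both statements then follow from Theorem~\ref{tm:main}(a) for the maximum norm.

For the converse, note that $p$ is a product of Fej\'er kernels $F_n$. Hence $\ell(Q)/\mu(Q)=1-(1-\alpha)^m$, where
\[
\alpha=\int_{-1/2}^{1/2}F_n(y)\min\Big(\frac{n|y|}h,1\Big)\,dy\ge\frac ch\int_0^h\frac{\sin^2\pi s}s\,ds\ge\frac{c\log(1+h)}h .
\]
If $h=O(m\log m)$ along a subsequence, then $m\alpha$ is bounded below there. Proposition~\ref{leak} provides the counterexamples.
\end{proof}

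Take $h=m\log m$ and $n\ge2h$. We have just seen that $Q$ can contain $(1+c)h^m$ points of a $C$-interpolating sequence. Enlarging $Q$ by $R/n$ in each direction multiplies its volume by at most $e^{2R/\log m}$. So in the maximum norm, condition (I) of Section~\ref{sec:thms} also requires $R\ge c\log m$ when $\epsilon$ is small.

\section{Arbitrary convex spectra}

We prove Theorem~\ref{tm:convex} by verifying (F) and (H) for the metric $|x|/(m\log(em))$. The characters are $e^{2\pi\mathrm ix\cdot\xi}$, and $K=\Omega\cap(-\Omega)$.

\emph{Condition {\rm(F)}.} Let $\mathbf n$ be the outer unit normal of $\Omega$. Cauchy's projection formula gives $1-\widehat p(\theta)\le(2N)^{-1}\int_{\partial\Omega}|\theta\cdot\mathbf n|\,dS$. For $\phi$ as in \eqref{cut} and a fixed vector $v$,
\[
\int|\theta\cdot v|\,|\widehat\phi(\theta)|^2d\theta\le\frac{\|\phi\|_2\|\partial_v\phi\|_2}{2\pi}\le\frac{|v|\,\mu(L_R)}{2\pi R}.
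\]
The norm $|\mathbf n|$ is at most the support function of $\Omega$ at $\mathbf n$, whose integral over $\partial\Omega$ is $mN$. Hence $\cE(\phi)\le m\mu(L_R)/R$. After rescaling the metric, this gives \eqref{energy} with $b=1$.

\emph{Condition {\rm(H)}.} Let $Z$ be a standard Gaussian vector with law $\gamma$, and let $0<\eta\le1/4$. We use the theorem of Figiel, Tomczak-Jaegermann, and Pisier \cite[Ch.~3]{Pi}. It says that, after a linear change of variables, the gauge $\|\cdot\|_K$ and its dual norm $|\cdot|$ satisfy
\[
\E\|Z\|_K\le\eta,\qquad\E|Z|\le C\eta^{-1}m\log(em).
\]
In particular $\gamma(K/2)\ge1/2$.

Let $\nu$ be a Carleson measure and $\omega(\xi)=\gamma(\xi+K)$. A function $h$ with $\widehat h\in L^1\cap L^2$ is the average, with respect to $d\gamma(\theta)$, of the functions with Fourier transforms $\chi_{K+\theta}\widehat h/\omega$. Each of these has spectrum in a translate of $\Omega$. By Jensen's inequality,
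\begin{equation}\label{weighted}
\int|h|^2d\nu\le\int|\widehat h|^2\,\omega^{-1}\,d\xi .
\end{equation}
Let $d(\xi)$ be the Euclidean distance from $\xi$ to $K/2$. The set $\xi+K$ contains a translate of the symmetric set $K/2$ by a vector of length $d(\xi)$. So $\omega\ge\frac12e^{-d^2/2}$. Maurey's inequality \cite{Ma} states that $\E e^{d(Z)^2/4}\le1/\gamma(K/2)$. Since $d(\sigma Z)\le\sigma d(Z)$, we conclude that
\begin{equation}\label{omega}
\E\,\omega(\sigma Z)^{-2}\le8\qquad(0<\sigma\le1/2).
\end{equation}

Let $\widehat h_\sigma$ be the square root of the density of $\sigma Z$, so that $h_\sigma^2$ is the density of $Z/(4\pi\sigma)$. Put $g=h_{1/2}^2$ and $h=h_{1/\sqrt8}$. Then $h^2=g*g$. By \eqref{weighted} and \eqref{omega}, $\int g(x-y)\,d\nu(x)\le3$ for all $y$. If $|x|\ge R$, then one of $|y|$ and $|x-y|$ is at least $R/2$. By symmetry,
\[
\int_{|x|\ge R}h^2d\nu\le6\int_{|y|\ge R/2}g(y)\,dy\le\frac{2\,\E|Z|}R .
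\]
Define $f\in\bom$ by $\widehat f=\chi_K\widehat h$. Then $\|h-f\|_2^2\le\eta$. By \eqref{weighted}, \eqref{omega}, and the Cauchy--Schwarz inequality, $\int|h-f|^2d\nu\le3\sqrt\eta$. The state $q=|f|^2/\|f\|_2^2$ therefore satisfies
\[
\int_{|x|\ge R}q\,d\nu\le\frac{Cm\log(em)}{\eta R}+12\sqrt\eta .
\]
Choosing first $\eta$ and then $R$, we obtain (H). Proposition~\ref{comp} completes the proof.\qed

\section{Closing remarks}\label{sec:fin}

(\textbf1) Let $P\subset[0,\infty)^m$ be a convex body that contains $[0,m]^m$ and is closed under decreasing the coordinates. Then $\Omega=P\cap\Z^m$ is $3$-regular. This covers weighted total degree and Euclidean degree.

To see this, let $F_i$ be the face $\xi_i=0$, let $h_i=\operatorname{vol}_m(P)/\operatorname{vol}_{m-1}(F_i)$, and put $n_i=\lceil h_i/2\rceil$. By the Cauchy--Schwarz inequality, the $i$-th coordinate of the centroid of $P$ is at least $h_i/2$. This gives the first inclusion in \eqref{reg}. The cones over the faces $F_i$ with a common apex $\xi\in P$ do not overlap, so $\sum\xi_i/h_i\le m$. This gives the second inclusion, and with $\xi=me_i$ it shows that $h_i\ge1$, whence $n_i\le h_i$. Finally, $P\subseteq\Omega+[0,1]^m\subseteq(1+1/m)P$, and likewise for the faces. Therefore $\card(\Omega\cap F_i)\le eN/h_i$.

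\medskip
(\textbf2) The Orlicz norm of exponential type is comparable to $\max_kt_k^*/\log(em/k)$, and for it $r\asymp\log\log m$ as $m\to\infty$. So sets of sampling narrowly fail to satisfy a dimension-free estimate of John--Nirenberg type. The proof of (F) in Section~\ref{sec:upper} used only \eqref{alog} and $a_k\ge1$. The failure is thus due entirely to the holes of Section~\ref{sec:holes}.

\medskip
(\textbf3) We have not found the optimal radius for interpolation in every symmetric norm. Since holes do not obstruct (I), it would be interesting to decide whether (I) holds uniformly in the exponential Orlicz norm.

\medskip
(\textbf4) Let $\Omega=-\Omega$. A lattice whose dual has no nonzero point in $2\Omega$ is $1$-sampling. Theorem~\ref{tm:convex} therefore contains Banaszczyk's bound $O(m\log m)$ for its covering radius \cite{Ba}, whose proof also combines Gaussians with Pisier's estimate. We do not know whether the logarithm in Theorem~\ref{tm:convex} can be removed. Removing it would improve that transference theorem as well.

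\end{document}
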